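\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nott}[thm]{Notation}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{THE NUMBER OF POLYNOMIALS DESCRIBING\\ A SEMIALGEBRAIC SET IS NOT COMPUTABLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textsl{Mathematics Subject Classification:} 14P10, 03D35}

\section*{Introduction.}

We prove that no algorithm finds the least number $p(S)$ of polynomials needed to describe a semialgebraic set $S$ by a Boolean combination of sign conditions. Given a compact set in $\R^{11}$ described by six polynomials with rational coefficients, it is undecidable whether five polynomials suffice (Theorem 2.6). It follows that the degrees in a description by $p(S)$ polynomials have no computable bound (2.7).

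The number $p(S)$ is one of the measures of complexity that Br\"ocker bounded in terms of the dimension alone (see [Br], [Ma] and [ABR]). For an individual set, the related recognition problems solved so far have positive answers. Acquistapace, Broglia and V\'elez gave an algorithm for basicness on surfaces, together with a test for principal sets [ABV1]. Later basicness [ABV2] and separation by a polynomial [AAB] were shown to be decidable in every dimension. These algorithms look for an obstruction in a finite configuration of orderings, such as a fan. Here fans serve to make a description by five polynomials rigid. By irreducibility, the rigidity spreads to an algebraic set far from $S$, where four of the polynomials must retract a prescribed polyhedron onto a $2$-sphere (Lemma 2.4 and Proposition 2.5). The existence of such a retraction is undecidable by a theorem of \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner [CKMVW].

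We then consider finite families of sets in the plane. Their least number of describing polynomials is again not computable (Theorem 3.3). However, it becomes computable if the description is allowed to fail on a curve. In fact we give an algorithm for every problem that prescribes, off a curve, the allowed joint signs of several polynomials in two variables (Theorem 4.4). Generic basicness and generic separation are special cases. For such problems in general, finite configurations of orderings are known not to be a sufficient test [GM].

\section{Review of descriptions and fans}

For $f=(f_1,\dots,f_k)$ we write $\sgn f\in\{-,0,+\}^k$ for the vector of signs.

\begin{defn}
Polynomials $f_1,\dots,f_k$ \emph{describe} $S\subset\R^d$ if $S=\{\sgn f\in T\}$ for some $T\subset\{-,0,+\}^k$. We call $T$ a \emph{table} of the description. They describe $S$ \emph{generically} if this equality holds outside a proper algebraic subset. We denote by $p(S_1,\dots,S_m)$ the least $k$ such that the same $k$ polynomials describe each of $S_1,\dots,S_m$.
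\end{defn}

The sets given to an algorithm are defined over the real algebraic numbers. The polynomials sought may have any degree and any real coefficients. Regular functions give the same numbers, since they can be written with positive denominators.

\begin{lem}
Suppose that non-zero polynomials $f_1,\dots,f_k$ describe $S$, and that the boundary of $S$ contains a non-empty open subset of an affine subspace $L$. Then some $f_j$ vanishes identically on $L$.
\end{lem}

\begin{proof}
Otherwise no $f_j$ vanishes at a general point of that open subset. Then $\sgn f$ is constant near this point, which therefore is not a boundary point.
\end{proof}

The next lemma is a form of the usual lower bound given by a fan (compare [ABR, chap.~VI] and [AB]).

\begin{lem}
Let $r\le n$ and let $G\subset\{-,+\}^r$ have odd cardinality. Let $f_1,\dots,f_m$ be non-zero analytic germs at $0\in\R^n$ and let $T\subset\{-,+\}^m$. Suppose that
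$$\sgn(\xi_1,\dots,\xi_r)\in G\iff\sgn f(\xi)\in T$$
for all $\xi$ near $0$ at which no coordinate and no $f_j$ vanishes. Then $m\ge r$. If $m=r$, then $\#T=\#G$ and $\sgn f$ takes every value in $\{-,+\}^m$ arbitrarily near $0$.
\end{lem}

\begin{proof}
Choose positive real numbers $a_1,\dots,a_n$ linearly independent over $\Q$. For $\epsilon\in\{\pm1\}^r$ consider the arc
$$(\epsilon_1s^{a_1},\dots,\epsilon_rs^{a_r},s^{a_{r+1}},\dots,s^{a_n}),\qquad s\to0^+.$$
Each $f_j$ has a unique monomial of least weight for the weights $a_i$, and this monomial gives its sign on the arc. So the sign vector on the arc is an affine function $\alpha:\Z_2^r\to\Z_2^m$ of $\epsilon$, and $G=\alpha^{-1}(T)$. The non-empty fibres of $\alpha$ all have the same cardinality, a power of $2$. As $\#G$ is odd, $\alpha$ is injective. If $m=r$, it is bijective.
\end{proof}

\begin{rmks}
(1) Suppose that an irreducible polynomial $P$ has a real zero where its gradient is non-zero. Then $P$ divides every polynomial vanishing on a neighbourhood of this point in $\{P=0\}$ (see [BCR, 4.5]). We shall apply this to $P=z^2-R$, where $R$ does not involve $z$. Such a $P$ is irreducible as soon as $R$ takes a negative value.

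(2) A continuous function on $\R^d$ with a finite limit at infinity is a uniform limit of functions $P(\xi)/(1+|\xi|^2)^N$ with $P\in\Q[\xi]$. This is the Stone--Weierstrass theorem on the sphere.
\end{rmks}

We use two known undecidability results.

\begin{thm}
{\rm (1) (See [CKMVW, Theorem 1.1(a)])} Fix a triangulation of $\mathbb S^2$. Given finite simplicial complexes $X_0\subset X$ with $\dim X=4$ and a simplicial map $X_0\to\mathbb S^2$, it is undecidable whether the map extends continuously to $X$.

{\rm (2) (Novikov--Boone; see [Ro, chap.~12])} There is a finitely presented group with undecidable word problem.
\end{thm}

\section{Descriptions and retractions}

Let
$$E=\{x\in\R^4:x_1+\dots+x_4=1\}\times\R^6.$$
This is an affine space of dimension $9$, whose points we write $(x,u)$. Let $\Delta=\{x_1,\dots,x_4\ge0\}$ be the tetrahedron in the first factor, with vertices $e_1,\dots,e_4$ and barycentre $\beta$. Put
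$$a=(10,0,0,0,0,0),\qquad A=\partial\Delta\times\{a\},\qquad A_i=A\cap\{x_i=0\}.$$

\begin{lem}
From an instance of 1.5(1) one can compute a compact polyhedron $K$, a bounded open set $O$ with $A\subset K\subset O\subset E\cap\{u_1>9\}$, and $h\in\Q[x,u]$, such that:

{\rm (a)} the given map extends if and only if $A$ is a retract of $K$;

{\rm (b)} there is a retraction $O\to K$ sending $O\cap\{x_i=0\}$ into $A_i$ for each $i$;

{\rm (c)} $h>0$ on $K$ and $h<0$ on $E\setminus O$.
\end{lem}

\begin{proof}
Removing the open $4$-simplices of $X_0$ from both complexes does not change the answer, so assume $\dim X_0\le3$. Composing with a fixed simplicial homotopy equivalence, assume that the target is $\partial\Delta$. Let $K$ be the union of $X$ and the simplicial mapping cylinder. Then $\dim K\le4$. By the homotopy extension property, the map extends if and only if $\partial\Delta$ is a retract of $K$.

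After a barycentric subdivision, $\partial\Delta$ is a full subcomplex. Identify it with $A$, and place the other vertices at rational points in general position in $\Int(\Delta)\times\{u_1>9\}$. Two simplices have at most ten vertices together, so this embeds $K$ in $E$. Moreover $K\cap\{x_i=0\}=A_i$.

Take a box in $\{u_1>9\}$ containing $K$ in its interior. Triangulate it so that $K$ is a full subcomplex and the sections by the hyperplanes $x_i=0$ are subcomplexes. Let $O$ be the open star of $K$. The standard retraction $O\to K$ keeps each point in its closed simplex, which gives (b). By 1.4(2) there is an $h$ satisfying (c). We find one by enumeration, testing (c) with Tarski's algorithm.
\end{proof}

\begin{nott}
We now construct $S$ in $\R^{11}=E\times\R^2$, with coordinates $(x,u,z,w)$. All the data below, except $h$, are independent of the instance.

\emph{(i) Four polynomials $t_i$.} For $1\le i\le4$ put
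$$d_i=|x-e_i|^2+|u-a|^2,\qquad \mu=d_1d_2d_3d_4,\qquad\mu_i=\mu/d_i,$$
$$\kappa=|x|^2+|u|^2-4,\qquad g=z^2+\kappa\mu,\qquad t_i=(x_i^2+w^2)(x_i\mu_i^2+g^2+w^2).$$
The polynomial $t_i$ vanishes on $L_i=\{x_i=w=0\}$. The set $V=\{g=w=0\}$ consists of the compact set $V_0=V\cap\{\kappa\le0\}$ and four isolated points $P_i=(e_i,a,0,0)$. We note three properties.
\begin{itemize}
\item If $x_i>0$, then $t_i>0$. So at every point some $t_i$ is positive.
\item On $V_0$, the sign of $t_i$ is that of $x_i$.
\item Where $\kappa\ge5$, we have $t_i>0$ off $L_i$.
\end{itemize}
Only the last one, for $x_i<0$, needs a comment. In that case $d_i>1$, so $g\ge\kappa\mu_i>0$, and $\kappa^2>\sqrt{\kappa+4}\ge|x_i|$.

\emph{(ii) A fifth polynomial $\omega$.} Put
$$\theta=\tfrac1{64}-|x-\beta|^2-|u+a|^2-z^2,\qquad\omega=\theta\,g^2(z^2-h)^2-w^2.$$
By 1.4(1), $\omega$ is irreducible. We have
$$\{\omega\ge0\}=D\cup V\cup Y,\qquad D=\{\theta\ge0,\ \omega\ge0\},\qquad Y=\{z^2=h,\ w=0\},$$
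and $\omega=0$ on $V\cup Y$. The set $D$ is compact. On it all $t_i$ are positive and $g(z^2-h)\neq0$. So $\omega$ has non-zero gradient along the hypersurface $\partial D$.

\emph{(iii) Five balls.} Let $B_0$ be the closed ball of radius $1/16$ with centre $(\beta,-a,1/8,0)\in\partial D$. It does not contain $\partial D$, and all $t_i$ are positive on it. For $1\le i\le4$, let $B_i$ be the closed ball of radius $1/4$ with centre $o_i\in L_i$ given by
$$x_i=0,\qquad x_j=1/3\ \ (j\ne i),\qquad u=-(i+1)a,\qquad z=w=0.$$
On $B_i$ we have $\omega<0$, $t_j>0$ for $j\ne i$, and $t_i>0$ off $L_i$. The five balls are disjoint. Let $q_i$ be the quadratic equation of $\partial B_i$, negative inside.

For $1\le i\le4$ choose four spheres contained in $\Int(B_i)$ and passing through $o_i$. Denote their equations by $s_{ij}$, for $j\in\{1,\dots,5\}\setminus\{i\}$. We take them rational, negative inside, and with differentials at $o_i$ linearly independent on $L_i$. Fix $i'\in\{1,\dots,4\}\setminus\{i\}$ and put $s_{ii}=q_is_{ii'}$. Let $Q$ be the product of $q_0,\dots,q_4$ and all the $s_{ij}$.

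\emph{(iv) The set.} Put
$$F_j=Q^2q_0\,t_j\prod_{i=1}^4s_{ij}\quad(1\le j\le4),\qquad F_5=Q^2\,\omega\prod_{i=1}^4s_{i5}.$$
For $1\le i\le4$, eight vectors in $\{-,0,+\}^5$ have their only zero in place $i$ and have last entry $+$. Let $T_i$ consist of $2i-1$ of them. Let $T$ consist of $T_1\cup\dots\cup T_4$ and the following vectors:
\begin{itemize}
\item $(\sigma,0)$ with $\sigma\in\{0,+\}^4$;
\item $(+,+,+,+,+)$;
\item the three vectors beginning with $(-,-,-,-)$.
\end{itemize}
Finally,
$$S=\{\sgn F\in T\}\cap\{u_1<9\}.$$
\end{nott}

\begin{lem}
The set $S$ is compact and $p(S)\le6$. More precisely,
$$S=(V_0\cap\{x\in\Delta\})\cup D\cup B_0\cup\{Q=0\}\cup R_1\cup\dots\cup R_4,$$
where $R_i\subset L_i\cap B_i$ is defined by allowing $2i-1$ of the sixteen strict sign conditions on the four polynomials $s_{ij}$, $j\ne i$.
\end{lem}

\begin{proof}
The six polynomials $F_1,\dots,F_5,u_1-9$ describe $S$. On $\{Q=0\}$ we have $F=0$, and the zero vector is in $T$. On $\Int(B_0)$ the first four $F_j$ are negative off $\{Q=0\}$.

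Outside the balls, $\sgn F=\sgn(t_1,\dots,t_4,\omega)$ and some $t_j$ is positive. So $\sgn F\in T$ requires $\omega\ge0$. Within $\{u_1<9\}$ this leaves exactly $D$ and $V_0\cap\{x\in\Delta\}$.

On $B_i\setminus\{Q=0\}$, for $i\ge1$, the sign of $F_j$ is that of $s_{ij}$ if $j\ne i,5$, and the sign of $F_5$ is that of $-s_{i5}$. Off $L_i$ no $F_j$ vanishes and $F_iF_{i'}<0$, so $\sgn F\notin T$. On $L_i$ the condition is $\sgn F\in T_i$.

This proves the formula. Compactness follows because $\overline{R_i}\subset R_i\cup\{Q=0\}$.
\end{proof}

The next lemma is the main point: any five polynomials describing $S$ resemble $F$.

\begin{lem}
Suppose that non-zero polynomials $f_1,\dots,f_m$, with $m\le5$, describe $S$ with table $T'$. Then $m=5$. After permuting the $f_j$ and changing their signs, the following hold:

{\rm (a)} $f_i$ vanishes on $L_i$ for $1\le i\le4$, and $\omega$ divides $f_5$;

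{\rm (b)} $T'$ contains the zero vector, the four vectors $(\sgn e_i,0)$, and $(-,-,-,-,0)$.
\end{lem}

\begin{proof}
We first look at $B_i$, for $1\le i\le4$. There $S$ has empty interior and contains an open subset of $L_i$. By 1.2, some $f_j$ vanishes identically on $L_i$. Apply 1.3 at $o_i$ to the non-zero restrictions of the $f_j$ to $L_i$, taking the $s_{ij}$, $j\neq i$, as the first four coordinates. There must be at least four such restrictions. So $m=5$ and exactly one polynomial, say $f_{\pi(i)}$, vanishes identically on $L_i$.

Also by 1.3, exactly $2i-1$ vectors of $T'$ have their only zero in place $\pi(i)$. These four numbers are distinct, so $\pi$ is injective. Renumber so that $\pi(i)=i$.

Each of the other four polynomials takes both signs arbitrarily near $o_i$. Hence $f(o_i)=0$, and $0\in T'$ because $o_i\in S$. Moreover, every vector with its only zero in place $i$ is attained at a point of $\Int(B_i)$. Arbitrarily near that point there are points outside $S$ where no $f_j$ vanishes. Therefore:
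\begin{quote}
$(*)$ two vectors without zeros, differing only in a place $i\le4$, are never both in $T'$.
\end{quote}

Next let $J$ be the set of $j$ such that $\omega$ divides $f_j$. By 1.4(1), at a general point of $\partial D$ exactly the $f_j$ with $j\in J$ vanish, and those containing $\omega$ to an odd power change sign. Near a point of $\partial D\setminus B_0$ the set $S$ is $\{\omega\ge0\}$. So some $f_j$ contains $\omega$ to an odd power.

Now fix $i\le4$ and consider $V\cap\{x=e_i\}$. In the coordinates $(u,z)$ it is the zero set of the irreducible polynomial
$$z^2+(|u|^2-3)\mu(e_i,u).$$
It contains $P_i$. Since $P_i\notin S$ and $0\in T'$, some $f_l$ is non-zero at $P_i$. By 1.4(1), this $f_l$ is also non-zero at some point $p_i\in V\cap\{x=e_i\}$ with $|u|^2<3$.

Near $p_i$ the set $V$ is an analytic manifold with coordinates $u$ and $x_j$, $j\ne i$, and $S$ is the subset of $V$ where these three $x_j$ are non-negative. The polynomials that are non-zero at $p_i$ have constant sign nearby. So, by 1.3, at least three of the $f_j$ vanish at $p_i$ without vanishing on the germ of $V$ at $p_i$. The $f_j$ with $j\in J$ vanish on all of $V$. Counting $f_l$ as well, we get $\#J=1$.

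At a general point of $\partial D\cap\Int(B_0)$, the sign vectors on $\partial D$ and on its two sides all belong to $T'$. The last two have no zeros and differ exactly in the place given by $J$. By $(*)$, $J=\{5\}$. This proves (a). It also gives $\sigma^*\in\{-,+\}^4$ such that
$$(\sigma^*,-),\ (\sigma^*,0),\ (\sigma^*,+)\in T'.$$

Since $p_i\in L_j$ for $j\ne i$, and $\omega(p_i)=0$, the index $l$ above is $i$. Change signs so that $f_i(p_i)>0$ for each $i$. As $p_i\in S$, we have $(\sgn e_i,0)\in T'$.

Finally, by 1.3, every vector $(\sigma,0)$ with $\sigma\in\{-,+\}^4$ and $\sigma_i=+$ is attained on $V$ near $p_i$. There $S$ has empty interior, so $(\sigma,-)$ and $(\sigma,+)$ are not both in $T'$. Thus $\sigma^*$ has no positive entry, which completes (b).
\end{proof}

\begin{prop}
If $A$ is a retract of $K$, then $p(S)=5$. Otherwise $p(S)=6$.
\end{prop}

\begin{proof}
By 2.3 and 2.4, $p(S)$ is $5$ or $6$.

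Suppose that $p(S)=5$ and take $f$ as in 2.4. Define $\varphi:K\to\R^4$ by
$$\varphi(x,u)=(f_1,\dots,f_4)\big(x,u,\sqrt{h(x,u)},0\big).$$
The point at which we evaluate lies in $Y$. So it is outside $S$, and $f_5$ vanishes there. By 2.4(b), $\varphi$ avoids the set $H$ formed by the open negative orthant and the four closed positive half-axes. By 2.4(a), $\varphi_i=0$ on $A_i$. The map $\psi:A\to\R^4$, $\psi(x,a)=-x$, has these two properties too.

We construct a homotopy from $\varphi|_A$ to $\psi$ in $\R^4\setminus H$, keeping the image of each face of $A$ in the corresponding coordinate subspace.
\begin{itemize}
\item At a vertex, both values lie on the open negative half-axis. Join them there.
\item On an edge, both maps take values in a plane minus two closed positive half-axes. They lie in the component containing the negative half-axes. This component is contractible, so the homotopy extends over the edge.
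\item On a triangle, the values lie in $\R^3$ minus three closed half-axes. This space has the homotopy type of a graph. Its second homotopy group is zero, so the homotopy extends over the triangle.
\end{itemize}

Let $\Omega\supset\R^4\setminus H$ be the complement of the two closed rays through $e_1$ and $(-1,-1,-1,-1)$. Radially, $\Omega$ is $\mathbb S^3$ minus two points, and $\psi(A)$ is the boundary of a simplex containing just one of them. So $\psi:A\to\Omega$ is a homotopy equivalence. Composing $\varphi$ with a homotopy inverse gives a map $K\to A$ whose restriction to $A$ is homotopic to the identity. By the homotopy extension property, $A$ is a retract of $K$.

Conversely, suppose that $A$ is a retract of $K$. By 2.1(b) there is a continuous map $\rho=(\rho_1,\dots,\rho_4):O\to\partial\Delta$ with $\rho_j=0$ wherever $x_j=0$. At each point some $\rho_j$ is zero and some $\rho_j$ is at least $1/4$. Let $\chi:E\to[0,1]$ be continuous, with compact support in $O$, and equal to $1$ on $\{h\ge0\}$. By 1.4(2) we can approximate $1-5\chi\rho_j$ within $1/8$ and clear denominators. We obtain polynomials $v_1,\dots,v_4$ on $E$ such that:
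\begin{itemize}
\item outside $O$, all $v_j$ are positive;
\item at every point, some $v_j$ is positive;
\item at every point of $\{h\ge0\}$, there is a $j$ with $v_j<0$ and $x_j\ne0$.
\end{itemize}

Put $f=(v_1F_1,\dots,v_4F_4,F_5)$. On $\{u_1<9\}$ we have $\sgn f=\sgn F$. On $\{u_1\ge9\}$ we have $F_5\le0$, and for $j\le4$ we have $F_j\ge0$, with strict inequality if $x_j\ne0$. So $f_1,\dots,f_4$ are never all negative there, and $\sgn f\in T$ would require $F_5=0$ and $f_1,\dots,f_4\ge0$. But in this region $F_5$ vanishes only on $Y\cup\{P_1,\dots,P_4\}$. At these points $h\ge0$, so some $f_j$ is negative. Hence $S=\{\sgn f\in T\}$.
\end{proof}

Combining 1.5(1), 2.1, 2.3 and 2.5 gives the main result.

\begin{thm}
No algorithm decides, given a compact set $S\subset\R^{11}$ and a description of it by six polynomials with rational coefficients, whether $S$ can be described by five polynomials. In particular $p(S)$ is not computable.
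\end{thm}

\begin{cor}
{\rm (1)} For each $k\ge5$, the condition $p(S)\le k$ is undecidable for compact semialgebraic sets in $\R^{k+6}$, and also for open ones.

{\rm (2)} No computable function of the given description of $S\subset\R^{11}$ bounds the degrees needed in a description by $p(S)$ polynomials.
\end{cor}

\begin{proof}
(1) If $S$ has non-empty interior, then $p(S\times[-1,1])=p(S)+1$. Indeed, call the new coordinate $s$. The polynomial $1-s^2$ gives the upper bound. By 1.2, one polynomial of any description vanishes on $\{s=1\}$, and the others describe $S$ there. Apply this $k-5$ times to the sets of 2.2. For open sets take complements.

(2) For given $k$ and a given degree bound, the existence of a description is a first-order sentence over $\R$. A computable bound would therefore make $p(S)$ computable.
\end{proof}

\begin{rmks}
(1) In every instance, $F_1,\dots,F_5$ describe $S$ outside the algebraic set $Y\cup\{P_1,\dots,P_4\}$, which has codimension $2$. So the orderings of the function field of $\R^{11}$ never obstruct a description of these sets by five polynomials.

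(2) The distinct sizes of the $T_i$ are there to break a symmetry. The closed orthant is also described by the elementary symmetric functions of the coordinates (see [AB]), and in that description one polynomial vanishes on all the facets.

(3) We do not settle whether $p(S)\le k$ is decidable for $k=2,3,4$, nor the least dimension in which $p(S)$ fails to be computable.
\end{rmks}

\section{Families in dimension 2}

Put $\Xi=\{-,0,+\}^n$, viewed when convenient as $\{-1,0,1\}^n\subset\R^n$. Write $\xi\le\eta$ if $\xi$ is obtained from $\eta$ by replacing some entries with $0$.

\begin{nott}
Let $\Gamma$ be a group as in 1.5(2). Take a finite connected simplicial complex with fundamental group $\Gamma$. Subdivide it barycentrically, so that pairwise adjacent vertices always span a simplex, and order its vertices.

Introduce one coordinate $\zeta_{vw}$ for each non-adjacent pair $v<w$, and let $n$ be the number of these coordinates. For a vertex $v$, let $C_v\subset\R^n$ be defined by all the inequalities $\zeta_{vw}>0$ and $\zeta_{wv}<0$ that involve $v$. These sets are open and convex. Several of them meet if and only if their vertices span a simplex. By the nerve theorem, $C=\bigcup C_v$ is connected and $\pi_1(C)\cong\Gamma$. Also $C=\{\sgn\zeta\in\Xi_C\}$ for some $\Xi_C\subset\Xi$.

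Assign a \emph{colour} $[\xi,\tau]$ to each $(\xi,\tau)\in\Xi\times\{-,0,+\}$. The pairs $(\xi,+)$ with $\xi\in\Xi_C$ share one colour, called \emph{white}. Every other pair has a colour of its own.

By Hermite interpolation choose a polynomial map $\gamma:\R\to\R^n$ over $\Q$ with this property: for each pair $\xi\le\eta$, where $\eta$ has no zeros, there is a point $b$ with $\gamma(b)=\xi$ and $\gamma'(b)=\eta$. Just to the right of $b$ we then have $\sgn\gamma=\eta$. Fix $\epsilon\in\Xi_C$ without zeros. In the plane with coordinates $(x,y)$, fix a closed disc $B\subset\{y>0\}$ on which $\sgn\gamma(x)=\epsilon$, and a smaller concentric circle $Z$, both defined over $\Q$.

Let $\lambda:\R^2\to\R^n$ be a polynomial map with $\lambda(Z)\subset C$. Give a point $(x,y)\notin Z$ the colour $[\sgn\gamma(x),\sgn y]$, and give a point $q\in Z$ the colour $[\sgn\lambda(q),0]$. Thus $B\setminus Z$ is white. Let $\mathcal S_\lambda$ be the partition of $\R^2$ by colours.
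\end{nott}

\begin{prop}
We have $p(\mathcal S_\lambda)\le n+1$ if and only if the loop $\lambda|_Z$ is null-homotopic in $C$.
\end{prop}

\begin{proof}
Suppose that at most $n+1$ non-zero polynomials describe the partition. Their sign vector determines the colour. By 1.2 one of them vanishes on the line $y=0$, which carries the $3^n$ colours $[\xi,0]$. So there are exactly $n$ others, $f=(f_1,\dots,f_n)$. Moreover there is a bijection $\phi:\Xi\to\Xi$ such that $\sgn f=\phi(\xi)$ at every point of this line with colour $[\xi,0]$.

In particular no $f_i$ vanishes identically on the line. If $\eta$ has no zeros, its colour fills an interval, so $\phi(\eta)$ has no zeros. Let $M(\xi)$ be the set of $\eta\ge\xi$ without zeros; it is a face of the cube $\{-,+\}^n$. By the choice of $\gamma$ and by continuity, $\phi(M(\xi))\subset M(\phi(\xi))$. Summing cardinalities over $\xi$, we see that equality always holds. So $\phi$ comes from a symmetry of the cube. After permuting the $f_i$ and changing their signs, we may assume that $\phi$ is the identity.

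We claim that every point of the plane where $\sgn f=\xi$ has one of the colours $[\xi,-]$, $[\xi,0]$, $[\xi,+]$. We use induction on the number of zeros of $\xi$. Take $b$ with $\sgn\gamma(b)=\xi$. For small $y<0$, the vector $\sgn f(b,y)$ is a constant $\xi'\ge\xi$. The colour of $(b,y)$ is $[\xi,-]$, so the induction hypothesis forces $\xi'=\xi$. Hence the $f_i$ with $\xi_i=0$ vanish on the whole line $x=b$, and $\sgn f(b,y)=\xi$ for all small $|y|$. These points have three distinct colours, so they use all three signs of the remaining polynomial. This proves the claim.

By the claim, $f$ maps white points into $C$, and $\sgn f=\sgn\lambda$ on $Z$. Thus $f(B)\subset C$, and $f|_Z$ is linearly homotopic to $\lambda|_Z$ in $C$. So the loop is null-homotopic.

Conversely, suppose that it is null-homotopic. Let $r$ be the distance to the centre of $Z$, and let $r_0$ be the radius of $Z$. Put
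$$\delta=\frac{r^2-r_0^2}{1+r^2},\qquad\tilde\lambda=\frac{\lambda}{(1+r^2)^N},\qquad N>\deg\lambda.$$
There is a continuous map $G_0:\R^2\to C$ equal to $\tilde\lambda$ near $Z$ and equal to $\epsilon$ outside $B$. The map $(G_0-\tilde\lambda)/\delta$ is continuous and has a limit at infinity. Approximate it by a regular map $G_1$, using 1.4(2), and put $G=\tilde\lambda+\delta G_1$. As $\delta$ is bounded and $G_0$ has compact image, we may assume that $G(\R^2)\subset C$ and that $\sgn G=\epsilon$ outside $B$. On $Z$ we have $G=\tilde\lambda$. So at each point the sign vector of the $n+1$ regular functions
$$\epsilon_1\gamma_1(x)G^{(1)},\ \dots,\ \epsilon_n\gamma_n(x)G^{(n)},\ y\delta^2,$$
where the $G^{(i)}$ are the components of $G$, has the colour of that point.
\end{proof}

\begin{thm}
There are integers $k$ and $m$ such that no algorithm decides, given semialgebraic sets $S_1,\dots,S_m\subset\R^2$ defined over $\Q$, whether $p(S_1,\dots,S_m)\le k$.
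\end{thm}

\begin{proof}
Fix rational polygonal loops in $C$ representing the generators of $\Gamma$. Concatenation turns a word into a semialgebraic loop $Z\to C$. By enumeration, find a polynomial map $\lambda$ over $\Q$ whose restriction to $Z$ is linearly homotopic to this loop in $C$. By 3.2, the word is trivial if and only if $p(\mathcal S_\lambda)\le n+1$.
\end{proof}

\section{The algorithm for generic descriptions}

\begin{defn}
A \emph{generic sign problem} consists of a finite semialgebraic partition $S_1,\dots,S_m$ of $\R^2$ and sets $T_1,\dots,T_m\subset\{-,+\}^k$. A \emph{solution} is a $k$-tuple $f$ of polynomials such that, outside some algebraic curve, $\sgn f\in T_j$ on $S_j$ for every $j$.
\end{defn}

We identify $\{-,+\}^k$ with the additive group $\Z_2^k$. Compactify the plane to $\mathbb S^2$, and take an algebraic curve through the point at infinity that contains the boundaries of the $S_j$. By blowing up real points we can compute a surface $\Sigma$ on which the total transform $\Lambda$ of this curve has normal crossings and non-singular irreducible components.

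Call the connected components of $\Sigma\setminus\Lambda$ \emph{regions}. Each region $c$ inherits a set $T_c\subset\Z_2^k$. We assume these sets non-empty, since otherwise there is no solution. Let $K_c$ be the complete graph on $T_c$. A \emph{parallelogram} is a cycle in $K_c$ through four distinct vertices $s,\ s+v,\ s+v+v',\ s+v'$. Let $H_c$ be the space of $1$-chains of $K_c$ over $\Z_2$ modulo the parallelograms, and put $H=\bigoplus_cH_c$. This is a finite group.

A \emph{model} is a surface $\Sigma'$ obtained from $\Sigma$ by successively blowing up real points lying over $\Lambda$. If $\Lambda'$ is the inverse image of $\Lambda$, then $\Sigma'\setminus\Lambda'$ has the same regions.

\begin{defn}
A \emph{labelling} of a model is given as follows. Mark finitely many smooth points of $\Lambda'$, so that the marks and the crossings cut $\Lambda'$ into arcs. Give each side of each arc a label in $T_c$, where $c$ is the region on that side. We require that:

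(a) the sum of the two labels of an arc is the same for all arcs of an irreducible component of $\Lambda'$;

(b) at a crossing, the two sides bordering the same quadrant have equal labels.

On each side of a mark, the labels before and after the mark determine an edge of $K_c$, taken to be $0$ if they are equal. The \emph{weight} of the labelling is the sum in $H$ of all these edges.
\end{defn}

We shall use two facts from [BCR, 12.4]. They hold on any surface obtained from $\mathbb S^2$ by blowing up real points, because its first homology over $\Z_2$ is generated by algebraic curves. First, every smooth circle can be $C^\infty$-approximated by a non-singular algebraic curve. Second, a null-homologous union of non-singular algebraic curves is the zero set of a regular function vanishing to order one on each component.

\begin{prop}
The problem has a solution if and only if some model has a labelling of weight zero.
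\end{prop}

\begin{proof}
Let $f$ be a solution. Blow up until $\Lambda$, together with the zeros and poles of the $f_i$, has normal crossings. The centres lying over $\Lambda$ define a model, and the other centres do not affect a neighbourhood of $\Lambda'$. Mark the points where the other curves cross $\Lambda'$, add marks if needed, and label by $s=\sgn f$. Condition (a) holds because the jump of $s$ across a component is given by the orders of the $f_i$ along it. Condition (b) holds because no third curve passes through a crossing.

Inside a region $c$ the other curves form a graph. Each of its arcs separates two values of $s$, and so determines an edge of $K_c$ or $0$. The sum of these edges over all the ends of all the arcs is zero. The four ends at a crossing inside $c$ contribute a parallelogram or $0$. The ends on $\Lambda'$ contribute the $c$-component of the weight. So the weight is zero.

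Conversely, take a labelling of weight zero. In a regular neighbourhood of $\Lambda'$, draw a transversal segment at each mark. The labels define a locally constant function $s$ off $\Lambda'$ and the segments. By (a), the jump of $s$ across a segment is the same on both sides of $\Lambda'$.

What remains of a region $c$ is a compact connected surface $\Sigma_c$. Along its boundary, $s$ describes closed walks in $K_c$. Cut $\Sigma_c$ into a disc, and choose walks in $K_c$ along the cuts. Each cut is traversed twice. Hence the boundary of the disc gives a loop whose class in $H_1(K_c,\Z_2)$ is a sum of parallelograms. The kernel of $\pi_1(K_c)\to H_1(K_c,\Z_2)$ is generated by squares. So the boundary map extends to $\Sigma_c$ minus finitely many discs, in such a way that each of these holes is bounded by a parallelogram or by a loop traversed twice.

Make this map transversal to the midpoints of the edges of $K_c$, and let $s$ be the nearest vertex. Fill a hole of the first kind with two crossing segments. On the boundary of a hole of the second kind we may assume that $s$ has equal values at antipodal points. Extend it radially and blow up the centre.

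Now $s$ takes values in $T_c$ over each region $c$. It jumps only along $\Lambda'$ and along finitely many smooth closed curves, which together have normal crossings. The jump is constant along each of these curves. Where two of their branches cross the jumps differ, so each curve is an embedded circle.

Replace these circles by close algebraic ones. Normal crossings are stable, so we can move $s$ accordingly while keeping $\Lambda'$ and the regions. By (a), the $i$-th coordinate of $s$ now jumps exactly along an algebraic curve. This curve bounds, so that coordinate is the sign of a regular function. Transferring these functions to $\R^2$ and multiplying by the squares of their denominators gives a solution.
\end{proof}

\begin{thm}
There is an algorithm that decides whether a generic sign problem in the plane has a solution.
\end{thm}

\begin{proof}
Suppose that there is a labelled model of weight zero, and take one with the fewest blowings-up. We give a computable bound for their number.

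Around each centre $q$, in the intermediate surface where it lies, take a small disc. We choose it so that all the later centres and all the marks over the disc lie over $q$. The curve divides the disc into two or four sectors. Define the \emph{trace} of $q$ to consist of:
\begin{itemize}
\item the cyclic list of the regions containing these sectors;
\item the labels on both sides of each half-branch where it leaves the disc;
\item the total weight of the marks over $q$.
\end{itemize}
The number $N$ of possible traces is finite and computable.

Suppose that a later centre $q'$ lying over $q$ has the same trace. Take a diffeomorphism between their discs that matches branches and sectors. Use it to replace the blowings-up, marks and labels over the disc of $q$ by a copy of those over the disc of $q'$. Conditions (a) and (b) are preserved, and so is the weight, while the number of blowings-up decreases. This is impossible. So the centres occur in at most $N$ generations, each lying on the exceptional curves of the previous one.

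Now take the surface on which a given generation lies. Cut its curve into arcs at the crossings, and at one general point of each circle without crossings. Travel along an arc. After each centre, record the two labels and the weight accumulated so far, including the weight over the centres already passed. If two records agree, we can delete all the blowings-up and marks between them, which again contradicts minimality. So each arc carries at most $N'=4^k\,\#H$ centres. Each crossing is at most one more centre. By induction on the generation, this gives a computable bound for the total number of blowings-up.

The same deletion reduces the number of marks on each arc of the final model to at most $N'$. Definition 4.2 involves only the incidences among arcs, sides, quadrants, regions and irreducible components. A blowing-up changes these incidences in an explicit way. So there is a finite, computable list of labelled models to examine, and 4.3 applies.
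\end{proof}

\begin{cor}
{\rm (1)} The least number of polynomials that generically describe a given finite family of semialgebraic subsets of $\R^2$ is computable.

{\rm (2)} It is decidable whether a positive primitive formula holds in the space of orderings of $\R(x,y)$, for parameters with real algebraic coefficients.
\end{cor}

\begin{proof}
(1) Pass to the partition generated by the family. For $k=0,1,\dots$ apply 4.4 to every choice of pairwise disjoint sets $T_j\subset\{-,+\}^k$, until a solution is found.

(2) Such a formula (see [GM]) asks for non-zero rational functions whose signs, together with those of the parameters, satisfy a fixed condition at every ordering. By the Artin--Lang theorem, this means that the condition holds off a curve. So it is a generic sign problem for the partition defined by the signs of the parameters.
\end{proof}

\end{document}
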